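# Generic parabolic self-maps of the ball have no linear fractional model

Claude

*Autonomous unpublished manuscript*

**Abstract.** By theorems of Valiron, Pommerenke and Baker–Pommerenke, every fixed-point-free holomorphic self-map $f$ of the disc admits a holomorphic solution of Abel's equation $\sigma\circ f=\sigma+1$. We prove that this fails generically in the unit ball of $\mathbb C^q$ for every $q\ge2$. A generic self-map with a given Denjoy–Wolff point has no nonconstant semiconjugacy to an automorphism of any complex manifold. Univalence does not restore the theorem. The maps of a generic semigroup have no nonconstant semiconjugacy to a linear fractional map of any dimension, although their Arosio–Bracci model has base space $\mathbb C^q$. We also answer a question of Arosio and Bracci, and one of Arosio, on the structure of canonical models.

## 1. Introduction

### Known results

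Let $f$ be a holomorphic self-map of the unit ball $\mathbb B^q$ without fixed points. Its iterates converge to a boundary point, the Denjoy–Wolff point. The map is *hyperbolic* or *parabolic* according as its dilation there is $<1$ or $=1$. Its *step* at $x$ is $\lim_n k_{\mathbb B^q}(f^n(x),f^{n+1}(x))$, where $k$ denotes the Kobayashi distance.

The model problem asks for a nonconstant holomorphic map $\sigma$ and a simple map $\psi$, ideally linear fractional, with $\sigma\circ f=\psi\circ\sigma$.

For $q=1$ one can always take $\psi(\zeta)=\zeta+1$, by Valiron [V], Pommerenke [P] and Baker–Pommerenke [BP]. Cowen [C] unified these results in his linear fractional model theorem.

For $q\geq 2$, intertwining maps were constructed under regularity assumptions at the Denjoy–Wolff point by Bracci–Gentili [BG], Bayart [B], and Bracci–Gentili–Poggi-Corradini [BGP]. Without regularity, the best results I know are the following.

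* Arosio and Bracci [AB, Theorem 1.1] proved that a univalent $f$ has an essentially unique *model* $(\Omega,\sigma,\psi)$. Here $\psi$ is an automorphism of a complex manifold $\Omega$, the map $\sigma:\mathbb B^q\to\Omega$ is univalent, $\sigma\circ f=\psi\circ\sigma$, and $\Omega=\bigcup_n\psi^{-n}\sigma(\mathbb B^q)$. Dropping univalence of $\sigma$ defines a *semi-model*.
* There is a *canonical Kobayashi hyperbolic semi-model* $(\mathbb B^k,\ell,\psi)$, through which all semi-models with Kobayashi hyperbolic base factor. This is proved in [AB] for univalent maps and by Arosio [A1] for all maps.
* If $f$ is hyperbolic, or parabolic with everywhere positive step, then the canonical automorphism is respectively hyperbolic or parabolic [AB, A1]. In these cases $f$ has a nontrivial linear fractional semi-model. In particular, for hyperbolic $f$, Valiron's equation $\sigma\circ f=\lambda\sigma$ has a nonconstant holomorphic solution for some $\lambda>1$.

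The remaining case is that of parabolic maps with an orbit of zero step, the case of Baker and Pommerenke. We show that here the model problem has a negative answer.

### Results

Throughout, $q\ge 2$. We use the Siegel form of the ball,
$$\mathbb H=\{(z,w)\in\mathbb C\times\mathbb C^{q-1}:\ h(z,w):=\operatorname{Re}z-|w|^2>0\}.$$
Let $\mathcal S_\infty$ be the set of all holomorphic self-maps of $\mathbb H$ with Denjoy–Wolff point $\infty$. Let $\mathcal G_\infty$ be the set of generators of all continuous semigroups $(\varphi_s)_{s\ge0}$ of holomorphic self-maps with Denjoy–Wolff point $\infty$. Both are Baire spaces under locally uniform convergence (Section 2). A property is *generic* if it holds on a dense $G_\delta$ subset.

**Theorem A.** *A generic $f\in\mathcal S_\infty$ is parabolic and has no nontrivial semi-model. That is, if $\psi$ is an automorphism of any complex manifold $Y$, and $\sigma:\mathbb H\to Y$ is holomorphic with $\sigma\circ f=\psi\circ\sigma$, then $\sigma$ is constant.*

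Univalent maps always have a model, so they need a different obstruction.

**Theorem B.** *For generic $X\in\mathcal G_\infty$, with semigroup $(\varphi_s)$, and for every $\tau>0$, the univalent map $f=\varphi_\tau$ is parabolic and the following hold.*

1. *Every meromorphic function $m$ on $\mathbb H$ with $m\circ f=\alpha m+\beta$, where $\alpha,\beta\in\mathbb C$, is constant. In particular Abel's equation has no solution, even a meromorphic one.*
2. *If $\sigma:\mathbb H\to\mathbb P^N$ is holomorphic and $\sigma\circ f=A\circ\sigma$ for a linear fractional map $A$, then $\sigma$ is constant.*
3. *There are a univalent map $\sigma:\mathbb H\to\mathbb C^q$ and a one-parameter group $(\psi_s)$ in $\operatorname{Aut}(\mathbb C^q)$ with $\sigma\circ\varphi_s=\psi_s\circ\sigma$ and $\bigcup_{s\ge0}\psi_{-s}\sigma(\mathbb H)=\mathbb C^q$.*

So the Baker–Pommerenke theorem, Cowen's theorem and the existence of Koenigs functions for semigroups hold in $\mathbb B^q$ only for $q=1$.

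**Corollary.** *For every $q\ge2$ there is a free proper action of $\mathbb R$ on $\mathbb C^q$ by holomorphic automorphisms such that $\mathbb C^q/\mathbb Z$ has no nonconstant meromorphic function.*

In contrast, for a simply connected bounded domain of holomorphy in $\mathbb C^2$, such a quotient is always Stein [MO].

The last theorem settles two questions about canonical models.

**Theorem C.**

1. *For $1\le k<q$ and any unitary $k\times k$ matrix $U$, there is a univalent parabolic self-map of $\mathbb B^q$ with canonical Kobayashi hyperbolic semi-model $(\mathbb B^k,\ell,U)$. For $U\neq I$, its step is zero at some points and positive at others.*
2. *For $q\ge3$ there is a univalent hyperbolic self-map of $\mathbb B^q$ whose model has base space not biholomorphic to any $\mathbb B^k\times\mathbb C^{q-k}$.*

Part 1 answers the open question in [AB, §5.5], repeated in [A2, AB2, AG]; see also [O]. Part 2 answers the last question of [A2] in the negative.

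### Method

We first show that any map or generator can be cut off near the Denjoy–Wolff point by a small perturbation. This lets us prescribe the late behaviour of orbits.

For Theorem A, we turn a given tangent vector into a direction that can later be collapsed. For Theorem B, we approximate by flows that are periodic in *complex* time, in the spirit of the Anosov–Katok method [AK]. Generic real orbits then escape to infinity while complex orbits recur. A winding number argument transfers this recurrence to the single map $\varphi_\tau$.

## 2. Cutting off at infinity

On $\mathbb H$ put $t=\sqrt{z+1}$. All roots and powers are principal. Then
$$|w|\le|t|,\qquad |t|^2\ge h+1,\qquad \operatorname{Re}t\ge|t|/\sqrt2 .$$
For a vector $D=(P,Q)\in\mathbb C\times\mathbb C^{q-1}$ at $x=(z,w)$, put $L(D)=P-2\langle Q,w\rangle$. This is complex linear in $D$. The derivative and the increment of $h$ along $D$ are
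$$Dh=\operatorname{Re}L(D),\qquad h(x+D)-h(x)=\operatorname{Re}L(D)-|Q|^2. \tag{1}$$

Let $\mathcal S$ be the set of holomorphic self-maps with $h\circ f\ge h$. Let $\mathcal G$ be the set of semigroup generators with $Xh\ge0$. We use these standard facts about the ball [Ab, RS]:

* Generators form a closed set under locally uniform convergence.
* The maps of a semigroup are univalent.
* If $\varphi_\tau$ has a fixed point for some $\tau>0$, then the generator has a zero.

Thus $\mathcal S$ and $\mathcal G$ are closed in the Fréchet space $\mathcal O(\mathbb H,\mathbb C^q)$. By Julia's lemma and the Denjoy–Wolff theorem, $\mathcal S_\infty$ consists of the fixed-point-free elements of $\mathcal S$, and $\mathcal G_\infty$ of the zero-free elements of $\mathcal G$. These are $G_\delta$ subsets, and they are dense by Lemma 2 below. It therefore suffices to prove genericity in $\mathcal S$ and $\mathcal G$.

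A holomorphic field with $Xh\ge0$ and $|X(x)|\le C(1+|x|)$ belongs to $\mathcal G$. Indeed, its forward orbits stay in compact subsets of $\mathbb H$ on bounded time intervals.

Call a holomorphic map $D=(P,Q):\mathbb H\to\mathbb C^q$ *moderate* if $|P|+|t||Q|$ is bounded. Then $D$ and $L(D)$ are bounded.

**Lemma 1.** *The maps $f\in\mathcal S$ with $f-\mathrm{id}$ moderate are dense in $\mathcal S$. The moderate fields in $\mathcal G$ are dense in $\mathcal G$.*

*Proof.* Let $f=\mathrm{id}+(P,Q)\in\mathcal S$ and $\delta>0$. Put
$$w'=\frac{w}{1+\delta z},\qquad \iota(z,w)=\Big(\frac z{1+\delta z}+\delta,\ w'\Big).$$
The map $\iota$ is bounded and $h\circ\iota\ge\delta$, so $\iota(\mathbb H)$ is relatively compact in $\mathbb H$. Hence $P_1=P\circ\iota$ and $V=w'+Q\circ\iota$ are bounded. By (1) at the point $\iota(z,w)$,
$$\operatorname{Re}P_1\ge|V|^2-|w'|^2 .$$
For $0<\delta'\le\delta$ put $\chi=(1+\delta'z)^{-1}$ and
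$$g(z,w)=\big(z+P_1+\delta,\ (1-\chi)w+\chi V\big).$$
Then $g-\mathrm{id}=(P_1+\delta,\chi(V-w))$ is moderate, and
$$h\circ g-h\ \ge\ \delta-|w'|^2+\Big(|w|^2+|V|^2-|(1-\chi)w+\chi V|^2\Big). \tag{2}$$

Since $\operatorname{Re}z>0$, we have $|1-\chi|^2+|\chi|^2\le1$. So the last bracket is nonnegative by Cauchy–Schwarz. If $|z|\ge\delta^{-3}$, then $|w'|^2\le\delta$, and the right side of (2) is nonnegative. On $|z|\le\delta^{-3}$, the right side tends uniformly to $\delta+|w|^2-|w'|^2\ge\delta$ as $\delta'\to0$. Hence $g\in\mathcal S$ for small $\delta'$. Finally, $g\to f$ as $\delta\to0$.

If $X\in\mathcal G$, then $\varphi_s\in\mathcal S$ and $(\varphi_s-\mathrm{id})/s\to X$ as $s\to0$. Approximate $\varphi_s$ by a map $g$ as above. The field $(g-\mathrm{id})/s$ is moderate, and it lies in $\mathcal G$ by (1). ∎

A map $g$, or a field $X$, is *tame* if for some $0<\eta\le1$ and some holomorphic $E$ with $|E|\le C|t|^{-4}$ on $\mathbb H$,
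$$g=\big((t+\eta)^2-1,\,w\big)+E,\qquad h\circ g-h\ge\eta|t|,\qquad \det dg\not\equiv0,$$
respectively
$$X=(2\eta t,0)+E,\qquad Xh\ge\eta|t|.$$
In the coordinates $(t,w)$ these are small perturbations of translations.

**Lemma 2.** *Tame maps are dense in $\mathcal S$. Tame fields are dense in $\mathcal G$.*

*Proof.* Let $\mathrm{id}+D\in\mathcal S$ with $D=(P,Q)$ moderate, and fix a small $\eta$. Take $E=\chi D$, where $\chi=r(1+\delta z)^{-2}$ and $0<r<1$. Then
$$h\circ g-h=2\eta\operatorname{Re}t+\eta^2+\big[\operatorname{Re}(\chi L(D))-|\chi Q|^2\big].$$
The bracket is bounded independently of $\delta$ and $r$. As $(\delta,r)\to(0,1)$, it tends to a nonnegative function, uniformly on bounded subsets of $\mathbb H$. So it is eventually at least $-(\sqrt2-1)\eta|t|$ everywhere, which gives $h\circ g-h\ge\eta|t|$.

At any given point, $\det dg$ is a polynomial in $r$ that is nonzero at $r=0$. Avoiding finitely many $r$ therefore makes $g$ tame. These maps approach $\mathrm{id}+D$ as $\eta,\delta\to0$ and $r\to1$.

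For fields the argument is the same, without the terms $\eta^2$ and $|\chi Q|^2$. ∎

## 3. Proof of Theorem A

Let $N\subset\mathbb H$ and $\Gamma\subset\mathbb P^{q-1}$ be nonempty open sets. Let $\mathcal U(N,\Gamma)$ be the set of $f\in\mathcal S$ such that, for some $n\geq1$ and $x\in N$,
$$\det df^n\not\equiv0\quad\text{and}\quad\ker d_xf^n\text{ is a line belonging to }\Gamma .$$

**Proposition 3.** *$\mathcal U(N,\Gamma)$ is open and dense in $\mathcal S$.*

*Proof.* Suppose $f_j\to f\in\mathcal U(N,\Gamma)$. By Hurwitz's theorem, $\det df_j^n$ has zeros $x_j\to x$. For large $j$ the rank at $x_j$ is $q-1$, and the kernels converge to $\ker d_xf^n$. This proves openness.

For density it suffices to approximate a tame map $g$.

**Step 1: uniform estimates.** Fix $c\in\mathbb C$. For $0\le\varepsilon\le1$ with $4\varepsilon|c|\le\eta$, and for $\operatorname{Re}a>0$, put
$$g_\varepsilon=g+(2\varepsilon c\,w_1t^{-\varepsilon},0),\qquad 
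\kappa_a(z,w)=\Big(z,\ \frac{a-z}{\bar a+z}\,w_1,\ w_2,\dots,w_{q-1}\Big).$$
Let $F$ be $g_\varepsilon$ or $\kappa_a\circ g_\varepsilon$. Then $h\circ F-h\ge\eta|t|/2$, so $F\in\mathcal S$.

Write $(t_n,w_n)$ for the coordinates of $F^n(x)$. The following estimates are uniform in $\varepsilon$, in $a$, and in $x$ on compact sets.

Since $|t|\ge\sqrt{h+1}$, each iteration increases $\sqrt{h+1}$ by at least $\eta/6$. So $|t_n|\ge1+n\eta/6$. Hence $|w_{n+1}|\le|w_n|+O(n^{-4})$, and $w_n$ is bounded. Moreover,
$$w_{n+1,j}=w_{n,j}+O(n^{-4}) \tag{3}$$
for $j\ge2$, and also for $j=1$ when $F=g_\varepsilon$.

Next,
$$t_{n+1}^2-(t_n+\eta)^2=2\varepsilon c\,w_{n,1}t_n^{-\varepsilon}+O(n^{-4}).$$
Divide by $t_{n+1}+t_n+\eta$, whose real part is at least $|t_n|/\sqrt2$. This gives first $t_{n+1}=t_n+O(1)$, and then
$$t_{n+1}=t_n+\eta+\varepsilon c\,w_{n,1}t_n^{-1-\varepsilon}+O(n^{-2}). \tag{4}$$
Consequently, for $F=g_\varepsilon$, the limit
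$$\Phi^\varepsilon=(\Phi^\varepsilon_0,\dots,\Phi^\varepsilon_{q-1})=\lim_n\,(t_n-n\eta,\ w_n)$$
exists locally uniformly on $\mathbb H$. Write $\Phi=\Phi^0$. This map does not depend on $c$.

**Step 2: $\det d\Phi\not\equiv0$.** Since $\det dg\not\equiv0$, the same holds for each iterate of $g$. Choose $x$ at which no iterate is critical.

Along its orbit, $t_n=n\eta+O(1)$ and $w_n=O(1)$. For large $n$, the unit polydisc about $(t_n,w_n)$ in the coordinates $(t,w)$ lies in $\mathbb H$. On that polydisc $g$ differs from a translation by $O(n^{-2})$. By Cauchy's estimates, its Jacobian in these coordinates at $(t_n,w_n)$ is $1+O(n^{-2})$. The product of the Jacobians therefore has a nonzero limit.

**Step 3: a shear.** We claim that, locally uniformly,
$$\Phi^\varepsilon\longrightarrow\Big(\Phi_0+\frac c\eta\Phi_1,\ \Phi_1,\dots,\Phi_{q-1}\Big)\qquad(\varepsilon\downarrow0). \tag{5}$$
By dominated convergence, the sums of the error terms in (3) and (4) tend to their values at $\varepsilon=0$. Since $\varepsilon\sum_{n\ge1} n^{-1-\varepsilon}\to1$, equation (4) gives $t_n=n\eta+O(1)$ uniformly in $\varepsilon$. Also $w_{n,1}=\Phi_1^\varepsilon+O(n^{-3})$. Hence
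$$\varepsilon c\sum_{n\geq0} w_{n,1}t_n^{-1-\varepsilon}
=\varepsilon c\,\eta^{-1-\varepsilon}\Phi_1^\varepsilon\sum_{n\ge1}n^{-1-\varepsilon}+O(\varepsilon)\longrightarrow\frac c\eta\Phi_1 .$$
This proves (5).

Choose $x\in N$ with $d_x\Phi$ invertible. Choose $[v]\in\Gamma$ such that the last $q-1$ components of $d_x\Phi(v)$ are not all zero. After a unitary change of the variable $w$, we may assume $d_x\Phi(v)=(b_0,b_1,0,\dots,0)$ with $b_1\ne0$. Now take $c=-\eta b_0/b_1$.

By (5), for all small $\varepsilon>0$ the map
$$\Psi=(\Phi_0^\varepsilon,\Phi_2^\varepsilon,\dots,\Phi_{q-1}^\varepsilon)$$
has rank $q-1$ at $x$, with kernel in $\Gamma$. Fix such an $\varepsilon$, as small as we wish, with $\det dg_\varepsilon\not\equiv0$.

**Step 4: collapsing.** Put
$$a_n=(\Phi_0^\varepsilon(x)+n\eta)^2-1,\qquad F_n=\kappa_{a_n}\circ g_\varepsilon .$$
Since $a_n\to\infty$ and $\arg a_n\to0$, we have $F_n\to g_\varepsilon$. Estimates (3) and (4) are uniform in $a$, and $\sum j^{-1-\varepsilon}<\infty$. So dominated convergence gives, locally uniformly,
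$$\Psi_n:=(t-n\eta,\ w_2,\dots,w_{q-1})\circ F_n^n\longrightarrow\Psi .$$

By Hurwitz's theorem there are points $x_n\to x$ at which the first component of $\Psi_n$ equals $\Phi_0^\varepsilon(x)$. This says that $F_n^n(x_n)$ has $z$-coordinate $a_n$. The map $\kappa_{a_n}$ preserves $z$ and is critical on $\{z=a_n\}$. Hence $d_{x_n}F_n^n$ is singular.

Its kernel lies in $\ker d_{x_n}\Psi_n$, which for large $n$ is a line in $\Gamma$. Also $\det dF_n^n\not\equiv0$, because both factors of $F_n$ have generic rank $q$. Thus $F_n\in\mathcal U(N,\Gamma)$ for large $n$. ∎

*Proof of Theorem A.* Let $N$ and $\Gamma$ run through countable bases. For generic $f$, the pairs $(x,[v])$ such that $d_xf^n(v)=0$ for some $n$ are dense in $\mathbb H\times\mathbb P^{q-1}$.

Suppose $\sigma\circ f=\psi\circ\sigma$. Differentiating $\sigma\circ f^n=\psi^n\circ\sigma$ gives $d_x\sigma(v)=0$ at every such pair. So $d\sigma\equiv0$.

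Finally, $f$ is not hyperbolic, since hyperbolic maps admit a nonconstant solution of Valiron's equation [A1]. ∎

## 4. Recurrence in complex time

Let $X\in\mathcal G$ and $x\in\mathbb H$. A pair $(y,\omega)\in\mathbb H\times\mathbb C$ is a *return* of $x$ if the following holds. For some $T\ge0$ there is a holomorphic solution of $\gamma'=X(\gamma)$ in $\mathbb H$, defined near the segment $[0,\omega]$, with
$$\gamma(0)=\varphi_T(x),\qquad\gamma(\omega)=\varphi_T(y).$$
Fix a countable dense set $\mathcal D\subset\mathbb H$.

**Proposition 4.** *A generic $X\in\mathcal G$ has the following property.*

**(R)** *For all $x\in\mathcal D$, $[v]\in\mathbb P^{q-1}$ and $\theta\in\{0,\pi/8\}$, there are returns $(y_j,\omega_j)$ of $x$ with*
$$y_j\ne x,\quad y_j\to x,\quad [y_j-x]\to[v],\quad|\omega_j|\to\infty,\quad\arg\omega_j=\tfrac\pi2-\theta .$$

*Proof.* Fix $x$, $\theta$, an integer $j\geq1$, and a nonempty open set $\Gamma\subset\mathbb P^{q-1}$. Let $\mathcal V$ be the set of fields in $\mathcal G$ for which $x$ has a return with
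$$0<|y-x|<1/j,\qquad[y-x]\in\Gamma,\qquad|\omega|>j,\qquad\arg\omega=\tfrac\pi2-\theta .$$
The set $\mathcal V$ is open: keep $T$ and $\omega$ fixed, and use continuous dependence of solutions and the invertibility of $d\varphi_T$. By Baire's theorem and Lemma 1, it suffices to approximate a moderate field $D\in\mathcal G$ by elements of $\mathcal V$.

**Step 1: a nearby field vanishing on a distant line.** For large $R>0$, let $e_1$ be the first basis vector of $\mathbb C^{q-1}$ and use the affine coordinates
$$\zeta=z-2Rw_1+R^2,\qquad u=w-Re_1 .$$
Then $h=\operatorname{Re}\zeta-|u|^2$. Let $C_R$ be the field equal to $(0,-u)$ in these coordinates. In the original coordinates,
$$C_R=(2R(R-w_1),\ Re_1-w),\qquad L(C_R)=2|u|^2 .$$

Define $\xi$ by
$$\frac1\xi=\frac1{2R^2}+\frac{1-w_1/R}{t^2}.$$
Put $\rho=|w|/|t|^2$. Since $\operatorname{Re}t^2\ge|w|^2$ and $|w|\le|t|$,
$$\operatorname{Re}\frac1\xi\ge\frac1{2R^2}+\rho^2-\frac\rho R\ge\frac1{4R^2},\qquad 
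\Big|\frac1\xi\Big|\le\Big(\frac1R+\frac1{|t|}\Big)^2 .$$
So $\xi$ is a bounded holomorphic function with positive real part, and $|\sqrt\xi|\ge\frac12\min(R,|t|)$. On the line $\Lambda=\{u=0\}\cap\mathbb H$ it equals $2R^2$.

For a small $\eta>0$ put
$$Y=\frac{u_1^2}{R^2}\,D+\frac{\eta e^{i\theta}\sqrt\xi}{R^2}\,C_R .$$
As $R\to\infty$, this converges locally uniformly to $D+(2\eta e^{i\theta}t,0)$. So $Y$ is as close to $D$ as we wish, if $\eta$ is small and then $R$ is large.

We have $|\arg(e^{i\theta}\sqrt\xi)|\le3\pi/8$ and $\cos(3\pi/8)>1/3$. Therefore
$$Yh\ \ge\ \operatorname{Re}\Big(\frac{u_1^2}{R^2}L(D)\Big)+\frac\eta3\min(R,|t|)\frac{|u|^2}{R^2}.$$
Let $|L(D)|\le C$ and $b=1+3C/\eta$. If $R\ge b$ and $|t|\ge b$, the right side is at least $\eta|u|^2/(3R^2)$. On $|t|\le b$ we have $u/R\to-e_1$ uniformly, so the first term is at least $-o(1)$, because $\operatorname{Re}L(D)\ge0$. Thus, for large $R$,
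$$Yh\ge\frac{\eta}{6R^2}|u|^2\quad\text{on }\mathbb H. \tag{6}$$
The field $Y$ has at most linear growth, since $|w|^2\le|z|$. So $Y\in\mathcal G$.

In the coordinates $(\zeta,u)$ we have, locally uniformly,
$$Y=(0,-\lambda u)+O(|u|^2),\qquad\lambda=\sqrt2\,\eta e^{i\theta}/R. \tag{7}$$
Put $\omega=2\pi i/\lambda$, so that $\arg\omega=\pi/2-\theta$. Fix $R$ so large that also $|\omega|>j$ and $x\notin\Lambda$.

**Step 2: the flow of $Y$.** Denote this flow by $\varphi_s$. It fixes $\Lambda$ pointwise and does not increase Kobayashi distances. So the forward orbit of $x$ is relatively compact in $\mathbb H$.

By (6), $\int_0^\infty|u|^2ds<\infty$ along this orbit. Hence $u\to0$ by uniform continuity, and $\zeta$ converges by (7). Thus $\varphi_s(x)\to p$ for some $p\in\Lambda$.

For initial points near $p$, (7) gives $|u\circ\varphi_s|\le|u|e^{-0.9s\operatorname{Re}\lambda}$, while $\zeta$ changes by $O(|u|^2)$. So the limits
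$$\zeta'=\lim_{s\to\infty}\zeta\circ\varphi_s,\qquad u'=\lim_{s\to\infty}e^{\lambda s}\,u\circ\varphi_s$$
exist uniformly near $p$, and $(\zeta',u')=(\zeta,u)+O(|u|^2)$. They are local coordinates in which $Y=(0,-\lambda u')$.

On a small product neighbourhood of $p$, the complex flow is therefore defined along $[0,\omega]$, and its time-$\omega$ map is the identity. Choose $T$ such that $x^*=\varphi_T(x)$ lies in this neighbourhood. We have $u'(x^*)\ne0$, because $\varphi_T$ is injective and fixes $\Lambda$ pointwise.

**Step 3: opening the periodic orbit.** In the coordinates $(\zeta,u)$ let $Z=(c,Mu)$, where $\operatorname{Re}c\ge0$ and $M$ is any matrix. Then $Zh=\operatorname{Re}c-2\operatorname{Re}\langle Mu,u\rangle$. By (6), $Y+\varepsilon Z\in\mathcal G$ for small $\varepsilon>0$. Let $\varphi^\varepsilon$ be its flow.

In the primed coordinates,
$$Z=(Z_1,Z_2)=\big(c+O(|u'|),\ Mu'+O(|u'|^2)\big).$$
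The variational equation gives
$$\frac{\partial\varphi_\omega^\varepsilon}{\partial\varepsilon}\Big|_{\varepsilon=0}(\zeta',u')
=\int_0^\omega\big(Z_1(\zeta',e^{-\lambda s}u'),\ e^{\lambda s}Z_2(\zeta',e^{-\lambda s}u')\big)\,ds
=\omega\,(c,Mu').$$
All other Taylor terms integrate to zero over a period.

Take $[v]\in\Gamma$. Since $u'(x^*)\ne0$, we can choose $c$ and $M$ with $\omega(c,Mu'(x^*))=d_x\varphi_T(v)$. Replacing $v$ by $-v$ if necessary, we have $\operatorname{Re}c\ge0$. Then
$$\varphi^\varepsilon_\omega(\varphi_T^\varepsilon(x))=\varphi_T^\varepsilon(x)+\varepsilon\,d_x\varphi_T(v)+O(\varepsilon^2).$$
By the inverse function theorem, this point equals $\varphi^\varepsilon_T(y_\varepsilon)$ with $y_\varepsilon=x+\varepsilon v+O(\varepsilon^2)$. So $Y+\varepsilon Z\in\mathcal V$ for all small $\varepsilon>0$. ∎

## 5. Proof of Theorem B, parts 1 and 2

Let $X\in\mathcal G_\infty$ satisfy (R), and let $f=\varphi_\tau$ with $\tau>0$.

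**Lemma 5.** *Let $V\subset\mathbb H$ be a closed complex hypersurface with $f^{-1}(V)=V$. Then $X$ is tangent to $V$. Consequently, a connected real or complex integral curve either lies in $V$ or misses $V$.*

*Proof.* Since $\mathbb H$ is convex, $V$ has a reduced defining function $F\in\mathcal O(\mathbb H)$. Since $f$ is univalent, $F\circ f=e^aF$ for some $a\in\mathcal O(\mathbb H)$.

Put
$$\Sigma=\{y\in\mathbb H:\ \varphi_s(y)\in V\text{ for some }s\in[0,\tau]\}.$$
This set is closed. It has measure zero, since it is covered by countably many smooth images of manifolds of real dimension at most $2q-1$. Because $f^{-1}(V)=V$, its complement consists exactly of the points whose whole forward orbit misses $V$.

For $y\notin\Sigma$ put
$$\nu(y)=\frac1{2\pi i}\Big(\int_0^\tau\frac{XF}{F}(\varphi_s(y))\,ds-a(y)\Big).$$
This function is continuous and integer valued. So it is locally constant, and it is constant along forward orbits.

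Suppose that $XF(p)\ne0$ at some $p\in V$. For small $\rho>0$, let $x_0=\varphi_{-i\rho}(p)$, using the local complex flow. For $x$ near $x_0$, the function $s\mapsto F(\varphi_s(x))$ is defined on $|s|<2\rho$. By Hurwitz's theorem it has a zero $s_x$ with $|s_x-i\rho|<\rho/2$. Choose such an $x$ in $\mathcal D\setminus\Sigma$.

By (R), $x$ has a return $(y,ir)$ with $r>2\rho$, where $y$ is so close to $x$ that $y\notin\Sigma$ and $\nu(y)=\nu(x)$. Let $T$ and $\gamma$ be as in the definition of a return. The formula $\gamma(s+ib)=\varphi_s(\gamma(ib))$ extends $\gamma$ to a holomorphic integral curve near the half-strip $[0,\infty)+i[0,r]$. Its lower and upper edges lie on the forward orbits of $x$ and $y$, so they miss $V$.

For large $n$, the identity theorem gives
$$\gamma(n\tau-T+s_x)=f^n(\varphi_{s_x}(x))\in V.$$
Choose a rectangle $[s_0,s_0+\tau]+i[0,r]$ that contains this zero of $F\circ\gamma$ and has no zeros on its boundary. Apply the argument principle. Since $F\circ f=e^aF$, the two vertical sides together contribute $a(\gamma(s_0+ir))-a(\gamma(s_0))$ to the integral of the logarithmic derivative. So the number of zeros in the rectangle is
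$$\nu(\gamma(s_0))-\nu(\gamma(s_0+ir))=\nu(x)-\nu(y)=0 .$$
This is a contradiction.

Thus $XF$ vanishes on $V$, and so is a holomorphic multiple of $F$. Along any integral curve, $F$ then satisfies a homogeneous linear differential equation. This gives the last assertion. ∎

*Proof of part 1.* The case $\alpha=0$ is trivial, because $f$ is open. Otherwise, an affine change of $m$ reduces us to the three cases below.

In each case the polar set $V$ of $m$ satisfies $f^{-1}(V)=V$. By Lemma 5, if $x\notin V$, then the integral curves defining a return of $x$ miss $V$. We also use the identity $X(m\circ f)=(Xm)\circ f$.

*(a) $m\circ f=m$.* Suppose $m$ is nonconstant. Lemma 5 applies to the zero hypersurface of $m-c$ for each $c\in\mathbb C$, so $Xm=0$. Hence $m(y)=m(x)$ for every return $(y,\omega)$ of a point $x\in\mathcal D\setminus V$. By (R), $d_xm(v)=0$ for all $v$. Since these points $x$ are dense, $m$ is constant after all.

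*(b) $m\circ f=m+1$.* The function $Xm$ is $f$-invariant, so it is a constant $\mu$ by (a). For $x\in\mathcal D\setminus V$, the returns in (R) satisfy $m(y_j)=m(x)+\mu\omega_j$. Since $y_j\to x$ and $|\omega_j|\to\infty$, we get $\mu=0$. Then $m\circ f=m$, a contradiction.

*(c) $m\circ f=\alpha m$ with $m\not\equiv0$.* By (a), $Xm/m$ is a constant $\mu$. Take $x\in\mathcal D\setminus V$ with $m(x)\ne0$. Then $m(y_j)=e^{\mu\omega_j}m(x)$, so $\operatorname{Re}(\mu\omega_j)\to0$. Hence $\operatorname{Re}(\mu ie^{-i\theta})=0$ for both $\theta=0$ and $\theta=\pi/8$. So $\mu=0$, and $m$ is constant by (a). ∎

In particular, Valiron's equation has no nonconstant solution, so $f$ is parabolic.

*Proof of part 2.* Represent $A$ by a linear map $\hat A$ of $\mathbb C^{N+1}$. Let $W$ be the span of the lines $\sigma(x)$, $x\in\mathbb H$. Since $f(\mathbb H)$ is open, the lines $\sigma(f(x))$ also span $W$. Hence $\hat AW=W$.

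If $\sigma$ is nonconstant, then $\dim W\ge2$. Triangularizing $\hat A|_W$ gives independent linear forms $\ell_0,\ell_1$ on $W$ with
$$\ell_0\hat A=\alpha_0\ell_0,\qquad\ell_1\hat A=\alpha_1\ell_1+\beta\ell_0,\qquad\alpha_0\ne0 .$$
Then $m=(\ell_1/\ell_0)\circ\sigma$ is a nonconstant meromorphic function with $m\circ f=(\alpha_1m+\beta)/\alpha_0$. This contradicts part 1. ∎

## 6. Proof of Theorem B, part 3

We use the following consequence of Andersén–Lempert theory [AL, FR]. For $q\ge2$, the time-$T$ map of an entire vector field on $\mathbb C^q$ is a locally uniform limit of automorphisms of $\mathbb C^q$ on the open set where it is defined. Holomorphic fields on the convex domain $\mathbb H$ are locally uniform limits of polynomial fields. So every map $\varphi_T$ of a semigroup on $\mathbb H$ is such a limit too.

Write $B_M$ for the closed ball of radius $M$ about $0$ in $\mathbb C^q$.

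**Lemma 6.** *A generic $X\in\mathcal G$ has the following property. For every compact $K\subset\mathbb H$ and all $\varepsilon,M>0$, there are an integer $T\ge1$ and $A\in\operatorname{Aut}(\mathbb C^q)$ with*
$$|A\circ\varphi_T-\mathrm{id}|<\varepsilon\ \text{ on }K,\qquad A(\mathbb H)\supset B_M .$$

*Proof.* For fixed $K,\varepsilon,M$ the condition is open, and countably many triples suffice. So it is enough to check it for a tame field $X$.

Along its orbits, $\frac{d}{ds}h\ge\eta\sqrt{h+1}$, so $|t|\ge1+\eta s/2$. In the coordinates $(t,w)$, the field is $(\eta,0)+O(|t|^{-4})$. Hence
$$\Phi=\lim_{s\to\infty}(t-\eta s,\ w)\circ\varphi_s$$
exists locally uniformly. As in Step 2 of Proposition 3, Cauchy's estimates show that the divergence of the field in these coordinates is $O(s^{-4})$ along each orbit. By Liouville's formula, $\det d\Phi$ has no zeros. So $\Phi$ is univalent by Hurwitz's theorem.

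Consider the affine automorphisms
$$J_T(z,w)=\Big(\frac{z+1-\eta^2T^2}{2\eta T},\ w\Big).$$
Since $z+1-\eta^2T^2=(t-\eta T)(t+\eta T)$, we have $J_T\circ\varphi_T\to\Phi$. Moreover,
$$J_T(\mathbb H)=\{(z,w):\ \eta^2T^2+2\eta T\operatorname{Re}z-1>|w|^2\},$$
and this set contains any given compact set for large $T$.

It follows that $\Phi$ is a locally uniform limit of automorphisms $A_j$ of $\mathbb C^q$. Then $A_j^{-1}\circ\Phi\to\mathrm{id}$ locally uniformly. Take $A=A_j^{-1}\circ J_T$, with $j$ large and then $T$ large. ∎

*Proof of part 3.* Let $X$ be as in Lemma 6, and let $(\Omega,\sigma,\psi)$ be the model of $\varphi_1$ given by [AB, Theorem 1.1]. Put $\sigma_n=\psi^{-n}\circ\sigma$. The domains $\Omega_n=\sigma_n(\mathbb H)$ increase to $\Omega$, and $\sigma_{n+T}\circ\varphi_T=\sigma_n$.

The maps $\sigma_n\varphi_s\sigma_n^{-1}$ agree on overlaps. They define a continuous semigroup $(\psi_s)$ on $\Omega$ with $\psi_1=\psi$, which therefore extends to a group of automorphisms. It remains to show that $\Omega\cong\mathbb C^q$. We use the standard push-out argument.

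We construct increasing integers $n_j$ and charts $G_j=A_j\circ\sigma_{n_j}^{-1}$ on $\Omega_{n_j}$, with $A_j\in\operatorname{Aut}(\mathbb C^q)$ and $G_j(\Omega_{n_j})\supset B_j$. Start with $n_1=0$ and a suitable translation $A_1$.

Given $G_j$, choose a compact set $K_j\subset\Omega_{n_j}$ containing $G_j^{-1}(B_j)$. Choose these sets increasing, with interiors exhausting $\Omega$. For $A$ and $T$ as in Lemma 6, put
$$n_{j+1}=n_j+T,\qquad G_{j+1}=A_j\circ A\circ\sigma_{n_{j+1}}^{-1}.$$
On $\Omega_{n_j}$ this chart equals $A_j\circ(A\circ\varphi_T)\circ\sigma_{n_j}^{-1}$. So Lemma 6 lets us arrange that $|G_{j+1}-G_j|<2^{-j}$ on $K_j$, and that the image of $G_{j+1}$ contains $B_{j+1}$.

The charts converge to a holomorphic map $G:\Omega\to\mathbb C^q$ with $|G\circ G_j^{-1}-\mathrm{id}|\le1$ on $B_j$. By Brouwer's theorem, $G(\Omega)\supset B_{j-1}$ for all $j$. So $G$ is onto, and in particular nondegenerate. By Hurwitz's theorem it is injective. ∎

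*Proof of the Corollary.* Take $(\psi_s)$ from Theorem B. Every compact subset of $\mathbb C^q$ lies in some $\Omega_n$. There the forward flow is conjugate to $\varphi_s$, which tends to $\infty$ locally uniformly. So the action is proper. It is free because $\mathbb R$ has no nontrivial compact subgroup. A meromorphic function on $\mathbb C^q/\mathbb Z$ pulls back to a $\varphi_1$-invariant one on $\mathbb H$, which is constant by part 1. ∎

## 7. Proof of Theorem C

**Part 1.** Write $w=(w',w'')\in\mathbb C^k\times\mathbb C^{q-1-k}$, and put
$$f(z,w',w'')=\Big(z+1,\ \frac{\sqrt{z+1}}{\sqrt z}\,Uw',\ w''\Big),\qquad\ell(z,w',w'')=\frac{w'}{\sqrt z}.$$
Since $|z+1|/|z|\le1+1/|z|$, we have $h\circ f-h\ge1-|w'|^2/|z|>0$. So $f$ is a univalent self-map without fixed points. It acts by $z\mapsto z+1$ on $\{w=0\}$, so it is parabolic.

The map $\ell:\mathbb H\to\mathbb B^k$ has the right inverse $e(\zeta)=(1,\zeta,0)$, so $e$ is a Kobayashi isometry. Also $\ell\circ f=U\ell$. Thus $(\mathbb B^k,\ell,U)$ is a semi-model.

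The maps $\delta_n(z,w',w'')=(z/n,\ U^{-n}w'/\sqrt n,\ w''/\sqrt n)$ are automorphisms of $\mathbb H$, and $\delta_n\circ f^n\to e\circ\ell$. Hence
$$\lim_n k_{\mathbb H}(f^n(x),f^n(y))=k_{\mathbb B^k}(\ell(x),\ell(y)). \tag{8}$$

Let $(Y,\sigma,\psi)$ be a semi-model with $Y$ Kobayashi hyperbolic. Since $\psi$ is an isometry, $k_Y(\sigma(x),\sigma(y))$ is at most the limit in (8). So $\sigma=(\sigma\circ e)\circ\ell$, and $\sigma\circ e$ intertwines $U$ with $\psi$. Thus $(\mathbb B^k,\ell,U)$ is canonical.

By (8), the step at $x$ is $k_{\mathbb B^k}(\ell(x),U\ell(x))$. It vanishes exactly when $Uw'=w'$.

**Part 2.** We place a version of Fornæss's "short $\mathbb C^2$" [F] in a fibre. Put
$$f(z,w)=\Big(4z,\ \frac{w_1^2}{\sqrt z}+e^{-z}w_2,\ e^{-z}w_1,\ w_3,\dots,w_{q-1}\Big).$$
The new $w$-component has norm at most $2|w|$, so $h\circ f\ge4h$. Thus $f$ is a univalent hyperbolic self-map.

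Let $(\Omega,\sigma,\psi)$ be its model, and put $\sigma_n=\psi^{-n}\circ\sigma$. The formula $\pi\circ\sigma_n=4^{-n}z$ defines a holomorphic map $\pi$ from $\Omega$ to the right half-plane. The fibre $Y=\pi^{-1}(1)$ is the increasing union of the balls $\sigma_n(\{z=4^n\})$. They have coordinates $v^{(n)}=w/2^n\in\mathbb B^{q-1}$, related by
$$v^{(n+1)}=\tfrac12\big(v_1^2+a_nv_2,\ a_nv_1,\ v_3,\dots,v_{q-1}\big),\qquad v=v^{(n)},\quad a_n=e^{-4^n}.$$

Put
$$M_n=\max\big\{|(v_1^{(n)},v_2^{(n)})|,\ \sqrt{a_n}\big\}<1.$$
Then $M_{n+1}\le M_n^2$. So $v^{(n)}\to0$ at every point of $Y$, and the Kobayashi pseudodistance of $Y$ vanishes. Points in different fibres of $\pi$ are at positive pseudodistance. Hence $Y$ is an equivalence class for the relation $k_\Omega=0$.

The decreasing limit $p=\lim_n2^{-n}\log M_n$ is negative, and is either plurisubharmonic or identically $-\infty$. It equals $-\infty$ at the point $v=0$.

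Now consider the point with $v^{(1)}=(\frac12,0,\dots,0)$. We have $|v_1^{(n+1)}|\ge\frac12(|v_1^{(n)}|^2-a_n)$ and $a_n\le8^{1-2^n}$. Induction gives
$$|v_1^{(n)}|\ge4\cdot8^{-2^{n-1}} .$$
So $p$ is finite at this point.

Thus $Y$ carries a nonconstant negative plurisubharmonic function, and is not biholomorphic to a Euclidean space. In $\mathbb B^k\times\mathbb C^{q-k}$, every class of zero Kobayashi pseudodistance is a copy of $\mathbb C^{q-k}$. So $\Omega$ is not such a product. ∎

## References

[Ab] M. Abate, *Iteration Theory of Holomorphic Maps on Taut Manifolds*, Mediterranean Press, 1989.

[AL] E. Andersén, L. Lempert, On the group of holomorphic automorphisms of $\mathbb C^n$, Invent. Math. 110 (1992).

[AK] D. Anosov, A. Katok, New examples in smooth ergodic theory. Ergodic diffeomorphisms, Trans. Moscow Math. Soc. 23 (1970).

[A1] L. Arosio, Canonical models for the forward and backward iteration of holomorphic maps, arXiv:1504.02259.

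[A2] L. Arosio, Abstract basins of attraction, arXiv:1502.07906.

[AB] L. Arosio, F. Bracci, Canonical models for holomorphic iteration, arXiv:1401.6873.

[AB2] L. Arosio, F. Bracci, Simultaneous models for commuting holomorphic self-maps of the ball, arXiv:1607.04555.

[AG] L. Arosio, P. Gumenyuk, Valiron and Abel equations for holomorphic self-maps of the polydisc, arXiv:1509.04169.

[BP] I. N. Baker, Ch. Pommerenke, On the iteration of analytic functions in a half-plane II, J. London Math. Soc. (2) 20 (1979).

[B] F. Bayart, The linear fractional model on the ball, Rev. Mat. Iberoam. 24 (2008), 765–824.

[BG] F. Bracci, G. Gentili, Solving the Schröder equation at the boundary in several variables, Michigan Math. J. 53 (2005).

[BGP] F. Bracci, G. Gentili, P. Poggi-Corradini, Valiron's construction in higher dimension, Rev. Mat. Iberoam. 26 (2010).

[C] C. Cowen, Iteration and the solution of functional equations for functions analytic in the unit disk, Trans. Amer. Math. Soc. 265 (1981).

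[F] J. E. Fornæss, Short $\mathbb C^k$, Adv. Stud. Pure Math. 42 (2004).

[FR] F. Forstnerič, J.-P. Rosay, Approximation of biholomorphic mappings by automorphisms of $\mathbb C^n$, Invent. Math. 112 (1993).

[MO] C. Miebach, K. Oeljeklaus, On proper $\mathbb R$-actions on hyperbolic Stein surfaces, arXiv:0906.3395.

[O] O. Ostapyuk, On convergence to the Denjoy–Wolff point in the parabolic case, arXiv:1305.5353.

[P] Ch. Pommerenke, On the iteration of analytic functions in a half-plane I, J. London Math. Soc. (2) 19 (1979).

[RS] S. Reich, D. Shoikhet, *Nonlinear Semigroups, Fixed Points, and Geometry of Domains in Banach Spaces*, Imperial College Press, 2005.

[V] G. Valiron, Sur l'itération des fonctions holomorphes dans un demi-plan, Bull. Sci. Math. 55 (1931).
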